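\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Critical friction for the black hole on a superfluid brane:\\
a stable horizon and a stable metric singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ripplons on the interface between sliding $^3$He-A and $^3$He-B can have a black-hole horizon and, at the Kelvin-Helmholtz velocity, a singularity of their effective metric. Volovik found from the local spectrum that any friction $\Gamma$ between the interface and its environment amplifies ripplons behind the horizon, and concluded that the black hole has a finite life-time proportional to $1/\Gamma$. We show that the life-time can be infinite at nonzero $\Gamma$. For a flow with mean velocity $Q/r$ in a thin wedge with a resistive drain, we derive an exact energy balance for the nonlinear two-layer equations with surface tension $\sigma$. It gives an explicit stability criterion, which reduces to $\Gamma Q/\sigma<6$ in a long channel. Under this criterion all linear perturbations decay, including those which vary across the flow, and perturbations of finite amplitude obey a uniform energy bound as long as neither layer becomes too thin. The stable flow can contain both the horizon and the singularity, with a thin region behind the latter. A WKB calculation gives instability above a threshold of the same order, $\Gamma Q/\sigma\approx13$ at small shear.
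\end{abstract}

\noindent PACS: 04.70.Dy, 47.20.Ft, 47.35.Pq, 67.30.hp

\bigskip
{\bf 1.~Introduction.}
Experiments on the interface between $^3$He-A and $^3$He-B have shown that a shear flow of two superfluids stays stable up to a well defined critical velocity \cite{Blaauwgeers,Eltsov}. Volovik \cite{Volovik}, building on the surface-wave analogy of Sch\"utzhold and Unruh \cite{SU}, proposed to make a black hole on this interface, the AB-brane. In his picture friction against the environment destabilizes the brane everywhere behind the horizon. Cooling lengthens the life-time, so that one can reach the metric singularity, behind which the Kelvin-Helmholtz (KH) instability quickly develops. The frictional, or Miles, instability was later argued to be a universal property of such horizons \cite{Volovik06}. These conclusions rest on the spectrum of a uniform flow. Here we study the nonuniform flow as a whole.

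Global stability of dispersive analog black holes has been studied mainly for one frictionless fluid in one dimension. Barcel\'o et al.\ \cite{Barcelo} found numerically that step-like black holes in condensates are stable, and stressed the role of the boundary conditions. Michel, Parentani and Zegers \cite{MPZ} reached the same conclusion using mode analysis, modulation theory and simulations. Reflection at a second horizon leads instead to the laser instability \cite{CJ,CP}. The competition between damping and energy loss at an open end is also known for pipes conveying fluid \cite{Benjamin,Doare}. Our method combines the red-shift estimate of Dafermos and Rodnianski \cite{DR} with the relative energy, which Giesselmann, Lattanzio and Tzavaras \cite{GLT} developed for one capillary fluid. We know of no earlier stability result for a horizon in the presence of the destabilizing friction, or for a flow containing the singularity.

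We obtain the following. (1) With a suitable drain the Miles instability has a nonzero threshold in $\Gamma$. Below it the black hole is stable, although the local spectrum is unstable at every point behind the horizon. (2) The proof covers the full $2+1$ dimensional problem with any capillary length allowed by an explicit inequality, and it extends to finite amplitudes. (3) The stable flow can reach and exceed the KH velocity, so the singularity can be kept at rest inside the channel. (4) The threshold has the order of magnitude given by our criterion. Statements (1)--(3) are exact consequences of the thin-slab equations, while (4) is derived in the WKB approximation.

\medskip
{\bf 2.~Equations for the AB-brane in a nonuniform flow.}
We use the model of Ref.~\cite{Volovik}. Two superfluid layers $j=1,2$ have densities $\rho_j$, thicknesses $h_j$ and potential velocities ${\bf v}_j$. The layers are thin compared with all relevant wavelengths. The brane has surface tension $\sigma$, restoring force $F$ and friction coefficient $\Gamma\ge0$ with respect to the container. A stationary flow obeys
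\begin{equation}
\nabla\cdot(h_j{\bf v}_j)=0,\qquad
F\zeta_0-\sigma\nabla^2\zeta_0+\tfrac12(\rho_1v_1^2-\rho_2v_2^2)={\rm const},
\label{stat}
\end{equation}
where $\zeta_0$ is the height of the brane. For given $h_j$ and ${\bf v}_j$ we solve the second equation, which is linear in $\zeta_0$, and place the walls at the heights $\zeta_0-h_1$ and $\zeta_0+h_2$.

Let the brane be displaced by $\zeta$, and let the velocities become ${\bf v}_j+\nabla\phi_j$. The thicknesses are then $H_j=h_j+s_j\zeta$, with $s_1=1$ and $s_2=-1$. After subtraction of Eq.~(\ref{stat}), the continuity equations and the balance of pressure are
\begin{gather}
s_j\partial_t\zeta+\nabla\cdot(s_j\zeta{\bf v}_j+H_j\nabla\phi_j)=0,\label{cont}\\
\sum_js_j\rho_j\left(\partial_t\phi_j+{\bf v}_j\cdot\nabla\phi_j+\tfrac12|\nabla\phi_j|^2\right)
+F\zeta-\sigma\nabla^2\zeta+\Gamma\partial_t\zeta=0.\label{bern}
\end{gather}
Linearization amounts to replacing $H_j$ by $h_j$ and dropping $|\nabla\phi_j|^2$. We define
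\begin{equation}
\begin{gathered}
m=\frac{\rho_1}{h_1}+\frac{\rho_2}{h_2},\quad
\alpha_j=\frac{\rho_j}{mh_j},\quad c^2=\frac Fm,\quad k_{\rm P}^2=\frac F\sigma,\\
{\bf W}=\alpha_1{\bf v}_1+\alpha_2{\bf v}_2,\quad
{\bf U}={\bf v}_1-{\bf v}_2,\quad {\bf u}_j={\bf v}_j-{\bf W}.
\end{gathered}
\end{equation}
Then $\sum_j\alpha_j{\bf u}_j=0$ and $\sum_j\alpha_ju_j^2=\alpha_1\alpha_2U^2$. For parallel uniform flows, a wave running along the flow has the spectrum found in Ref.~\cite{Volovik}:
\begin{equation}
m(\omega-kW)^2=\tilde Fk^2+\sigma k^4-i\Gamma\omega k^2,\qquad
\tilde F=F-m\alpha_1\alpha_2U^2.
\label{disp}
\end{equation}
The effective metric has its horizon at $W^2+\alpha_1\alpha_2U^2=c^2$. Its singularity is at $\tilde F=0$, where $U$ reaches the KH velocity $U_c=c/\sqrt{\alpha_1\alpha_2}$. On the branch $\omega=kW-\Omega(k)$, with $\Omega^2=(\tilde Fk^2+\sigma k^4)/m$, weak friction gives
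\begin{equation}
2\,{\rm Im}\,\omega=\frac{\Gamma k^2\omega}{m\Omega}.
\label{miles}
\end{equation}
Behind the horizon this branch contains waves with $\omega>0$. They have negative energy and are amplified for any $\Gamma>0$.

\medskip
{\bf 3.~Horizon, singularity and drain.}
We consider flows in which the ratio $h_1/h_2$ is constant and each ${\bf v}_j$ is a constant multiple of ${\bf W}$. One of the layers may be at rest. For such flows $\nabla\cdot(h_j{\bf W})=0$, and the shear parameter $\nu=\alpha_1\alpha_2U^2/W^2$ is constant. If layer 2 is at rest, then $\nu=\alpha_2/\alpha_1$.

Our main example is the wedge. Here $r$ is the Cartesian distance from the edge, $y$ is the coordinate along the edge, and
\begin{equation}
h_j\propto r,\qquad {\bf W}=-\frac Qr\,\hat{\bf r},\qquad Q>0,\qquad r_0\le r\le r_1.
\label{wedge}
\end{equation}
The channel is periodic in $y$, or has side walls on which $\partial_y\phi_j=\partial_y\zeta=0$. Since $c^2\propto r$, we have
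\begin{equation}
\frac{U^2}{U_c^2}=\frac{r_s^3}{r^3},\qquad
\frac{W^2+\alpha_1\alpha_2U^2}{c^2}=\frac{r_h^3}{r^3},\qquad
r_s^3=\frac{\nu}{1+\nu}\,r_h^3.
\label{radii}
\end{equation}
The liquid enters at $r_1>r_h$ and crosses the black-hole horizon at $r_h$. If $r_0<r_s$, it also crosses the singularity before reaching the drain.

Short ripplons can travel upstream from the drain, so the boundary conditions matter. At the inlet the brane is pinned, and the layers are in contact with reservoirs of fixed chemical potential:
\begin{equation}
\zeta=\phi_1=\phi_2=0\qquad(r=r_1).
\label{inlet}
\end{equation}
At the drain the contact angle is fixed. Both layers discharge through a resistance into a common chamber, from which a pump removes the liquid at a constant total rate:
\begin{equation}
\partial_n\zeta=0,\qquad -\rho_j\partial_t\phi_j-p(t)=\rho_jW\partial_n\phi_j\qquad(r=r_0).
\label{drain}
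\end{equation}
Here $n$ is the outward normal. The change $p(t)$ of the chamber pressure adjusts itself to keep the total discharge constant. The second condition is Ohm's law: the loss of head rises with the outflow velocity, with the slope $\rho_jW(r_0)$. This is a requirement on the apparatus. For ${\bf v}_1={\bf v}_2$ it is the linearized law of a free jet.

\medskip
{\bf 4.~Energy in the free-falling frame.}
The energy in the container frame is not positive behind the horizon. We use instead the energy of the perturbation in the frame moving with ${\bf W}$. It is $E=\int e\,d^2r$, where
\begin{equation}
e=\sum_j\rho_j\left(\tfrac12H_j|\nabla\phi_j|^2+s_j\zeta\,{\bf u}_j\cdot\nabla\phi_j\right)
+\tfrac12F\zeta^2+\tfrac12\sigma|\nabla\zeta|^2.
\label{e}
\end{equation}
To find its balance, introduce
\[
D=\partial_t+{\bf W}\cdot\nabla,\quad S_{ab}=\partial_aW_b,\quad \theta=\nabla\cdot{\bf W},\quad
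\dot\zeta=(D+\theta)\zeta,\quad {\bf J}_j=H_j\nabla\phi_j+s_j\zeta{\bf u}_j.
\]
The matrix $S$ is symmetric, and ${\bf J}_1+{\bf J}_2$ is the perturbation of the total volume flux. Equations (\ref{cont}) and (\ref{bern}) become
\begin{equation}
s_j\dot\zeta+\nabla\cdot{\bf J}_j=0,\qquad
\sum_js_j\rho_jD\phi_j+\mu+\Gamma\partial_t\zeta=0,
\label{eom}
\end{equation}
with $\mu=\sum_js_j\rho_j({\bf u}_j\cdot\nabla\phi_j+\frac12|\nabla\phi_j|^2)+F\zeta-\sigma\nabla^2\zeta$.

For any function $f$ one has $D\nabla f=\nabla Df-S\nabla f$. For our flows one also has $(D+\theta)H_j=s_j\dot\zeta$ and $D{\bf u}_j=S{\bf u}_j$. Applying $D+\theta$ to the four terms of Eq.~(\ref{e}), and omitting the index $j$, we get
\begin{align*}
(D+\theta)\tfrac12H|\nabla\phi|^2&=\tfrac12s\dot\zeta|\nabla\phi|^2+H\nabla\phi\cdot\nabla D\phi-H\nabla\phi\cdot S\nabla\phi,\\
(D+\theta)\,\zeta{\bf u}\cdot\nabla\phi&=\dot\zeta\,{\bf u}\cdot\nabla\phi+\zeta\,{\bf u}\cdot\nabla D\phi,\\
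(D+\theta)\tfrac12\zeta^2&=\zeta\dot\zeta-\tfrac12\theta\zeta^2,\\
(D+\theta)\tfrac12|\nabla\zeta|^2&=\nabla\zeta\cdot\nabla\dot\zeta-\nabla\zeta\cdot S\nabla\zeta-\tfrac12\theta|\nabla\zeta|^2-\zeta\nabla\zeta\cdot\nabla\theta.
\end{align*}
In $(D+\theta)e$ the terms containing $\dot\zeta$ or $D\phi_j$ add up to
\[
\mu\dot\zeta+\nabla\cdot(\sigma\dot\zeta\nabla\zeta)+\sum_j\rho_j{\bf J}_j\cdot\nabla D\phi_j
=\nabla\cdot\Big(\sigma\dot\zeta\nabla\zeta+\sum_j\rho_j{\bf J}_jD\phi_j\Big)-\Gamma\dot\zeta\,\partial_t\zeta,
\]
where Eq.~(\ref{eom}) was used. We substitute $\dot\zeta=\partial_t\zeta+\nabla\cdot({\bf W}\zeta)$ in the last term and complete the square. This gives the exact balance
\begin{equation}
\partial_te+\nabla\cdot{\bf j}=-R+\frac\Gamma4\big[\nabla\cdot({\bf W}\zeta)\big]^2
-\Gamma\big[\partial_t\zeta+\tfrac12\nabla\cdot({\bf W}\zeta)\big]^2,
\label{balance}
\end{equation}
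where
\begin{align}
{\bf j}&={\bf W}e-\sum_j\rho_j{\bf J}_jD\phi_j-\sigma\dot\zeta\nabla\zeta,\label{flux}\\
R&=\sum_j\rho_jH_j\nabla\phi_j\cdot S\nabla\phi_j+\sigma\nabla\zeta\cdot S\nabla\zeta
+\tfrac12\theta\left(F\zeta^2+\sigma|\nabla\zeta|^2\right)+\sigma\zeta\nabla\zeta\cdot\nabla\theta.\label{R}
\end{align}
The same calculation holds for the linearized equations, with $H_j$ replaced by $h_j$.

The term $R$ is the red shift: a stretching flow takes energy from the waves. The shear has dropped out of it. The next term in Eq.~(\ref{balance}) is the largest power which friction can supply. Both contain $(\nabla\zeta)^2$, so the red shift of the capillary energy can beat the friction at all wavelengths at once.

It remains to find the flux through the boundary. On the side walls $j_n=0$. At the inlet $W_n=-W$, and Eq.~(\ref{inlet}) gives $D\phi_j=W_n\partial_n\phi_j$, $\dot\zeta=W_n\partial_n\zeta$ and $2e=\sum_j\rho_jh_j(\partial_n\phi_j)^2+\sigma(\partial_n\zeta)^2$. Hence $j_n=W_ne-2W_ne=We\ge0$. At the drain $\rho_jD\phi_j=-p$ and $\partial_n\zeta=0$, so that $j_n=We+p\,(J_{1n}+J_{2n})$. The second term integrates to zero along the drain, because the total discharge is fixed. Thus
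\begin{equation}
\frac{dE}{dt}\le-\int\Big(R-\frac\Gamma4\big[\nabla\cdot({\bf W}\zeta)\big]^2\Big)d^2r-\int_{\rm drain}We\,dl.
\label{ineq}
\end{equation}

\medskip
{\bf 5.~Brane stability behind the horizon and at the singularity.}
Let us apply Eq.~(\ref{ineq}) to the wedge. We fix a number $0<\eta\le1$ and consider smooth solutions with $H_j\ge\eta h_j$. For the linearized equations we put $\eta=1$, and no restriction on the solution is needed. There are three dimensionless parameters:
\begin{equation}
G=\frac{\Gamma Q}{\sigma},\qquad N=k_{\rm P}r_0,\qquad
B=N^2\max\Big\{0,\ \frac{r_s^3}{\eta\,r_0^3}-1\Big\}.
\end{equation}
In the linear problem $B>0$ means that the singularity is inside the channel. We shall prove stability under the conditions
\begin{equation}
\boxed{\;G<6,\qquad (6-G)(N^2-1-B)>2(1+B)^2.\;}
\label{crit}
\end{equation}
The size of a perturbation is measured by
\begin{equation}
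I=\int\Big(\sum_j\rho_jh_j|\nabla\phi_j|^2+F\zeta^2+\sigma|\nabla\zeta|^2\Big)dr\,dy.
\end{equation}
We write $I_r$ for the same integral with $\nabla\phi_j$ replaced by $\partial_r\phi_j$. The letter $C$ denotes positive constants which depend on the stationary flow and on $\Gamma$ and $\eta$, but not on the solution.

We first show that $E$ is positive, even when the flow contains the singularity. Completing the squares in Eq.~(\ref{e}) and using Eq.~(\ref{radii}), we have
\begin{equation}
2e\ge\sum_j\rho_jH_j\Big|\nabla\phi_j+\frac{s_j\zeta{\bf u}_j}{H_j}\Big|^2+\sigma|\nabla\zeta|^2
+\sigma\Big[k_{\rm P}^2\Big(1-\frac{r_0^3}{r^3}\Big)-\frac{Br_0}{r^3}\Big]\zeta^2.
\label{elow}
\end{equation}
Put $a(r)=(B/2r_0)(1-r_0^2/r^2)$, so that $a'=Br_0/r^3$ and $a(r_0)=0$. Since $\zeta(r_1)=0$, integration by parts gives
\[
\int\left(\zeta_r^2-a'\zeta^2\right)dr=\int\left[(\zeta_r+a\zeta)^2-a^2\zeta^2\right]dr,\qquad \zeta_r\equiv\partial_r\zeta.
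\]
Conditions (\ref{crit}) imply $B^2<3N^2$, and therefore $a^2\le\frac34k_{\rm P}^2(1-r_0^3/r^3)$. It follows that
\begin{equation}
2E\ge\int\Big(\sum_j\rho_jH_j\Big|\nabla\phi_j+\frac{s_j\zeta{\bf u}_j}{H_j}\Big|^2
+\sigma(\partial_y\zeta)^2+\sigma(\zeta_r+a\zeta)^2\Big)dr\,dy.
\label{Elow}
\end{equation}
Solving $\zeta_r+a\zeta=f$ with $\zeta(r_1)=0$, we see that $\int f^2dr$ controls $\int(\zeta^2+\zeta_r^2)dr$. The first term in Eq.~(\ref{Elow}) then controls $\nabla\phi_j$. An upper bound on $E$ follows from Eq.~(\ref{e}) and $H_j\le h_1+h_2$. Hence
\begin{equation}
I/C\le E\le CI.
\label{equiv}
\end{equation}

Next we show that $E$ decreases. In the wedge $\theta=S_{rr}=Q/r^2$, and the other components of $S$ vanish. Therefore
\begin{align*}
R&=\frac Q{r^2}\Big[\sum_j\rho_jH_j(\partial_r\phi_j)^2
+\sigma\Big(\tfrac32\zeta_r^2+\tfrac12(\partial_y\zeta)^2+\tfrac12k_{\rm P}^2\zeta^2-\frac{2\zeta\zeta_r}r\Big)\Big],\\
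\frac\Gamma4\big[\nabla\cdot({\bf W}\zeta)\big]^2&=\frac{\sigma Q}{r^2}\,\frac G4\Big(\zeta_r-\frac\zeta r\Big)^2.
\end{align*}
If the drain is behind the singularity, the outgoing energy can be negative. By Eq.~(\ref{elow}) and $\zeta(r_1)=0$ it satisfies
\[
-We\big|_{r_0}\le\frac{\sigma QB}{2r_0^3}\,\zeta^2(r_0)
=\int_{r_0}^{r_1}\frac{\sigma Q}{r^2}\,\frac B2\Big(\frac{3\zeta^2}{r^2}-\frac{2\zeta\zeta_r}r\Big)dr.
\]
Inserting these three expressions in Eq.~(\ref{ineq}), we obtain
\begin{gather}
\frac{dE}{dt}\le-\int\frac Q{r^2}\Big[\sum_j\rho_jH_j(\partial_r\phi_j)^2+\frac\sigma2(\partial_y\zeta)^2+\frac\sigma4K\Big]dr\,dy,\label{decay}\\
K=(6-G)\zeta_r^2-2(4-G-2B)\frac{\zeta\zeta_r}r+(2k_{\rm P}^2r^2-G-6B)\frac{\zeta^2}{r^2}.
\end{gather}
For $G<6$ the determinant of the quadratic form $K$ in $(\zeta_r,\zeta/r)$ is smallest at $r=r_0$. There it equals
\[
(6-G)(2N^2-G-6B)-(4-G-2B)^2=2\left[(6-G)(N^2-1-B)-2(1+B)^2\right].
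\]
So under conditions (\ref{crit}) the form $K$ is positive definite throughout the channel, and $dE/dt\le-I_r/C$. Together with Eq.~(\ref{equiv}) this yields
\begin{equation}
I(t)+\int_0^tI_r(t')\,dt'\le C\,I(0).
\label{main}
\end{equation}
We thus arrive at the main result, which has three parts.

(i) {\it If conditions (\ref{crit}) hold for some $\eta$, every smooth solution of the nonlinear problem (\ref{cont}), (\ref{bern}), (\ref{inlet}), (\ref{drain}) obeys Eq.~(\ref{main}) as long as $H_j\ge\eta h_j$.}

(ii) {\it If they hold for $\eta=1$, every solution of the linearized problem obeys Eq.~(\ref{main}) and has $I(t)\to0$. Each Fourier harmonic in $y$ decays exponentially, so all eigenfrequencies have ${\rm Im}\,\omega<0$.} Indeed, the harmonics decouple. For each of them the Poincar\'e inequality with $\phi_j(r_1)=0$ gives $I\le C_{k_y}I_r$, and hence exponential decay of $E$. The uniform bound (\ref{main}) allows us to sum over the harmonics.

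(iii) {\it If they hold for $\eta=1$, every sufficiently small $y$-independent perturbation of the nonlinear problem decays exponentially as long as it stays smooth, with no assumption on the thicknesses.} Indeed, the strict inequalities (\ref{crit}) still hold for some $\eta<1$. For such perturbations $I_r=I$ and $\max\zeta^2\le CI$. If $I(0)$ is small, Eq.~(\ref{main}) prevents $H_j$ from ever reaching $\eta h_j$, and $dE/dt\le-E/C$ throughout.

When the singularity is exactly at the drain, or is not reached, the criterion for $\eta=1$ reads
\begin{equation}
\frac{\Gamma Q}{\sigma}<6-\frac2{k_{\rm P}^2r_0^2-1},\qquad k_{\rm P}r_0>1.
\label{simple}
\end{equation}
It does not involve the densities, the shear or the size of the region behind the horizon. The singularity can also be moved into the channel. For example, $k_{\rm P}r_0=10$, $U^2(r_0)=1.1\,U_c^2$ and $G\le3$ satisfy Eq.~(\ref{crit}), since $3\cdot89>2\cdot11^2$. For $N\gg1$ the criterion allows $B\simeq N\sqrt{(6-G)/2}$, that is, a region behind the singularity of width up to
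\begin{equation}
r_s-r_0\simeq k_{\rm P}^{-1}\sqrt{(6-G)/18}.
\end{equation}

Let us compare this with the life-time $\tau_0=2\sigma/\Gamma c^2\sim10\,(T_c/T)^3$~sec estimated in Ref.~\cite{Volovik}. At the horizon $W\le c$, so that $G\le2r_h/c\tau_0$, with $c$ and $\tau_0$ taken there. Hence for $N\gg1$ the flow with $r_s\le r_0$ is stable as soon as $\tau_0$ exceeds about one third of the crossing time $r_h/c$. For illustration, $r_h=1$~cm and $c=1$~mm/sec give $G\lesssim2(T/T_c)^3$, which is far below 6 at $T\ll T_c$.

Two variations follow from the same balance. The first is the original geometry of Ref.~\cite{Volovik}, with constant $h_j$ and a radial flow ${\bf W}=-Q\hat{\bf r}/r$ towards a circular drain. Here $\theta=0$ and $S_{rr}=Q/r^2$. For axisymmetric perturbations the first integrand in Eq.~(\ref{ineq}) is
\[
\frac Q{r^2}\Big[\sum_j\rho_jH_j(\partial_r\phi_j)^2+\sigma\Big(1-\frac G4\Big)\zeta_r^2\Big].
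\]
If $U^2\le\eta U_c^2$ at the drain, the coefficient of $\zeta^2$ left after completing the squares in $e$ is nonnegative everywhere. These perturbations therefore decay exponentially for $\Gamma Q/\sigma<4$, up to and including the KH velocity in the linear problem. The argument does not cover other angular harmonics, because this flow compresses the azimuthal direction.

The second variation shows that the resistance need not be tuned. Let both layers leave the wedge at the chamber pressure, as free jets do, so that $\rho_jD\phi_j=-p-\rho_j{\bf u}_j\cdot\nabla\phi_j$. For linear $y$-independent perturbations $J_{1n}=-J_{2n}\equiv J$ and $s_j\partial_n\phi_j=(J-u_{jn}\zeta)/h_j$. Then Eq.~(\ref{flux}) gives at the drain
\[
j_n=\tfrac12W\big(mJ^2+\tilde F\zeta^2\big)-m\nu W^2J\zeta.
\]
This is nonnegative if $\nu(1+\nu)W^2\le c^2$, that is, if $r_0^3\ge(1+\nu)r_s^3$. In this range such perturbations again decay under condition (\ref{simple}). The range includes flows with a horizon whenever $\nu<1$, and it approaches the singularity for $\nu\ll1$.

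\medskip
{\bf 6.~Instability at larger friction.}
Conditions (\ref{crit}) are sufficient for stability. We now show that $\sigma/Q$ is also the scale at which the instability actually appears. In this section we use the leading-order WKB method, for $N\to\infty$ at fixed $G$, and give no error bounds. We take the drain (\ref{drain}) at $r_0=r_s$, a distant inlet, $r_1\gg r_h$, and $y$-independent waves.

Let $x=-r$ be the downstream coordinate and $\psi=\sum_js_j\rho_j\phi_j$. The fixed discharge gives $J_{1x}=-J_{2x}=\partial_x\psi/m$. The linearized Eq.~(\ref{eom}) reduces to
\[
\dot\zeta+\partial_x(\partial_x\psi/m)=0,\qquad
D\psi+\tilde F\zeta-\sigma\partial_x^2\zeta+\Gamma\partial_t\zeta=0.
\]
At the drain $\partial_x\zeta=0$, $D\psi=0$ and $\tilde F=0$. The friction term there is of relative order $1/N$, so the boundary conditions are $\partial_x\zeta=\partial_x^2\zeta=0$.

Put $k_*=\frac12W\sqrt{m/\sigma}$ and $\omega_*=\frac12k_*W$, both taken at the drain. For $0<\omega<\omega_*$ the frictionless Eq.~(\ref{disp}) has four real roots there:
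\[
k_{a,b}=k_*\big(1\pm\sqrt{1-\omega/\omega_*}\big),\qquad
k_\pm=k_*\big(-1\pm\sqrt{1+\omega/\omega_*}\big).
\]
The negative-energy wave $k_a$ leaves the drain, is totally reflected at a simple turning point behind the horizon, and returns as $k_b$. The positive-energy wave $k_-$ escapes to the exterior. There it is damped at the asymptotically constant rate $\Gamma\omega^2/F$ during a travel time proportional to $\sqrt{r_1}$. For a distant inlet the returning wave $k_+$ is therefore negligible.

The two boundary conditions give $\zeta_a/\zeta_b=-k_b(k_b-k_-)/[k_a(k_a-k_-)]$. By Eq.~(\ref{disp}), the energy flux of the wave $k_i$ is proportional to $|\zeta_i|^2k_i^{-2}\prod_{l\ne i}(k_i-k_l)$. The fraction of the flux which is reflected is thus
\begin{equation}
|{\cal R}|^2=\Big(\frac{k_b}{k_a}\Big)^4\frac{(k_b-k_-)(k_a-k_+)}{(k_a-k_-)(k_b-k_+)}.
\end{equation}
The trapped modes are fixed by the condition that the wave reproduces itself after the round-trip time $t_\omega$. With the local gain (\ref{miles}), the modulus of this condition is
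\begin{equation}
2\,t_\omega\,{\rm Im}\,\omega=\oint\frac{\Gamma k^2\omega}{m\Omega}\,dt+\ln|{\cal R}|^2.
\end{equation}

Now let $\omega$ approach $\omega_*$. The integrand tends to $\Gamma W^2/4\sigma=GW/4r_0$, and $\ln|{\cal R}|^2\simeq-(4-\sqrt2)(k_a-k_b)/k_*$. The ray equation $dk/dt=-\partial_x\omega$ gives $t_\omega\simeq(k_a-k_b)/\partial_x\omega$. At the drain $\partial_xW=W/r_0$, $\partial_xm=m/r_0$, $\partial_x\tilde F=-3F/r_0$ and $c^2=\nu W^2$. Hence $\partial_x\omega=(k_*W/r_0)(\frac54+3\nu)$, and
\begin{equation}
2\,{\rm Im}\,\omega\simeq\frac{W}{4r_0}\Big[G-(4-\sqrt2)(5+12\nu)\Big].
\end{equation}
These modes grow when the bracket is positive. For large $N$ the friction $\Gamma_c$ at which the first growing mode appears therefore lies in the interval
\begin{equation}
6\le\frac{\Gamma_cQ}\sigma\le(4-\sqrt2)(5+12\nu)\approx12.9+31\nu.
\end{equation}
The lower limit is the exact result of Section {\bf 5}, and the upper limit is the WKB result. Far above the threshold the increment is proportional to $\Gamma$, as found in Ref.~\cite{Volovik}.

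\medskip
{\bf 7.~Conclusion.}
In an accelerating flow with a resistive drain, the red shift removes the energy which friction pumps into the ripplons behind the horizon. As a result the black hole on the AB-brane is stable below a critical friction of order $\sigma/Q$, and hence in a finite interval of temperatures. The horizon and the singularity can both be kept in a stationary state, and warming the liquid should destroy this state at a sharp threshold.

The result is established within the thin-slab model and for the drains specified above. The nonlinear statements apply to smooth solutions, whose existence for all times we have not proved. The region behind the singularity for which we prove stability is narrower than the capillary length. We make no claim about astronomical black holes, where the inner boundary condition is unknown. The example does show that a positive imaginary part of the local spectrum behind a horizon is not enough to conclude that a black hole decays.

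\end{document}
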